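\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}

\newcommand{\CC}{\mathsf{CC}}
\newcommand{\END}{\mathsf{END}}
\newcommand{\obj}{\mathsf{obj}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title{Making Asynchronous Distributed Computations Robust to\\ Total Corruption, Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which asynchronous networks can compute when \emph{every} message is corrupted and, in addition, $f$ unknown links insert and delete messages without limit. The answer is edge connectivity $2f+2$, only one more than is needed when all the other links are noiseless. In every such network we simulate any protocol deterministically, with no leader and no prior knowledge of the topology. After a setup whose cost does not depend on the protocol, the overhead is $O((f+1)n^3\log n)$.

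\smallskip

We also treat Byzantine nodes and arbitrary families of fault sets. Messages without content can emulate reliable links between the correct nodes, for every protocol of bounded length, if and only if deleting any two fault sets leaves a graph with no bridge. Earlier content-oblivious simulations assumed that no node fails and that not a single message is lost or injected.
\end{abstract}

\section{Introduction}

How much noise can a distributed computation survive? A channel may alter the messages that it carries, it may drop them, and it may deliver messages that nobody sent. The last two kinds of errors are especially harmful in an asynchronous network, where a lost message cannot be told from a slow one.

Censor-Hillel, Gelles and Haeupler~\cite{CGH19} showed how to simulate any asynchronous protocol, in an $n$-node network of unknown topology, when a $\Theta(1/n)$ fraction of the messages is altered. One of their tools is a \emph{content-oblivious} algorithm, which treats each message as a bare \emph{pulse}. Censor-Hillel, Cohen, Gelles and Sela~\cite{CCGS23} later proved that pulses suffice for any computation precisely when the network is $2$-edge-connected, so that in such networks all messages may be altered. Both works exclude insertions and deletions. A separate, classical line of work allows arbitrary errors on $f$ \emph{Byzantine} links, provided that the other links are perfect. There the right condition is edge connectivity $2f+1$~\cite{Dol82,Pel92}.

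In this paper we show that the two kinds of noise can be tolerated together, and we find the exact condition for doing so.

\paragraph{The Challenge.}
Each of the known approaches relies on what the other kind of noise destroys. Algorithms for Byzantine links send copies of a message along many routes, and use its content to tell the copies and the routes apart. Content-oblivious algorithms infer the meaning of a pulse by counting. They wait for pulses to return, so one deletion stops them, and one insertion changes the meaning of everything that follows. With both kinds of noise, a node may not wait for any particular link, and yet it must know what a pulse means when that pulse arrives arbitrarily late.

\paragraph{Our Contribution.}
Our main result is that losing the content of all messages costs exactly one unit of connectivity. The nodes know only $f$, their own identities and those of their neighbors, and a bound $N$ on the identities.

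\begin{theorem}\label{thm:main}
Suppose that all messages are corrupted and that up to $f$ links also suffer unlimited insertions and deletions. There is a deterministic coding scheme that, in every $(2f+2)$-edge-connected network, simulates any asynchronous protocol $\pi$ that communicates $\CC(\pi)$ bits, using
\[
C(N,f)+\CC(\pi)\cdot O\big((f+1)\,n^3\log n\big)
\]
pulses, where $C(N,f)$ depends only on $N$ and $f$. Every other connected network has two neighbors between which no deterministic algorithm can convey one bit, even if the topology is known.
\end{theorem}

Behind the theorem is a general equivalence between pulses and messages, which also covers Byzantine nodes. Let $\FF$ be any family of possible fault sets, each consisting of nodes and links.

\begin{theorem}\label{thm:general}
The following are equivalent for a network $G$.
\begin{enumerate}
\item For all $F,F'\in\FF$, the graph $G-F-F'$ has no bridge.
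\item Every protocol of bounded length can be executed by a deterministic exchange of pulses so that, whichever $F\in\FF$ is Byzantine, every link of $G-F$ acts as a reliable channel.
\end{enumerate}
\end{theorem}

For example, Byzantine reliable broadcast in a complete network can be solved with pulses alone if and only if $n\ge\max\{3f+1,2f+3\}$ (Corollary~\ref{cor:broadcast}). For $f\ge2$ this is the same bound as with noiseless messages.

Theorem~\ref{thm:general} is a feasibility result: our bound on its cost is doubly exponential in a polynomial of $N$, $|\FF|$ and the length of the protocol. In Theorem~\ref{thm:main} we use it once, to learn the topology, and get the very large bound $C(N,f)\le 2^{2^{N^{O(f+1)}}}$. If the topology is known, there is no setup and the entire cost is polynomial. We leave open an efficient setup, the optimal overhead, and protocols of unbounded length with Byzantine nodes.

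\subsection{Techniques}

\paragraph{One Question at a Time.}
We view a link as a counter that either endpoint can advance. Some of its positions are \emph{gates}. A gate is attached to a statement, and the sender moves past it only if the statement is true. If the receiver waits at the gate and sees the counter move, it knows the statement for certain. If the statement is false, however, the link is frozen until the receiver gives up. The sender cannot use this link to say so, since its pulse would be read as a confirmation.

\paragraph{Avoiding Deadlock by Priorities.}
The sender's objection therefore travels around the frozen link, encoded in the positions at which other counters come to rest. Such information is unreliable while the counters move, so we use it only to decide where to wait. The danger is that frozen links form a cut. To prevent this we order all questions. A receiver waits at a gate only if a single fault set explains both the objections that it hears and all the links that are frozen on earlier questions. The last frozen question then always receives its objection, because its link lies on a cycle that avoids the true fault set and the suspected one. The order also bounds how often a node changes its mind, as in the finite-injury arguments of computability theory.

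\paragraph{A Synchronizer from Splitting Off.}
Once the topology is known we can be far more efficient. The basic task is to tell all nodes that a phase has ended. Nodes must relay this news before they can verify it, and a pulse cannot be taken back. We use Lov\'asz's splitting-off theorem~\cite{Lov79} to order the nodes so that each has $2f+2$ link-disjoint routes to its predecessors, with all routes following one fixed pairing of the links at each node. The $j$-th node relays at most $j-1$ pulses on a route, and is convinced by $j$ pulses on $f+1$ of its own routes. A false alarm thus reaches it on at most $f$ routes.

\paragraph{Adaptive Voting.}
The obvious way to send a bit uses $2f+1$ routes for $0$ and another $2f+1$ for $1$. We manage with $2f+2$ routes in total by letting the receiver move them between the two questions. Each time a route confirms a value, the receiver reassigns one route from the other value to this one.

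\subsection{Related Work}

Interactive coding originates with Schulman~\cite{Sch96} and was extended to networks by Rajagopalan and Schulman~\cite{RS94}. A bounded fraction of adversarial alterations in a network is handled in~\cite{JKL15,HS16,CGH19}. Insertions and deletions were treated for two parties by Braverman et al.~\cite{BGMO17}, and for synchronous networks by Gelles, Kalai and Ramnarayan~\cite{GKR19}, who point to deadlock as the obstacle in the asynchronous case.

The closest work is~\cite{CCGS23}, which establishes the threshold for $f=0$, given a leader. Its simulation spends $O(n^3b+n^3\log n)$ pulses on a $b$-bit message in the worst case. The leader can be elected in oriented rings~\cite{FGGN24}, in $2$-edge-connected networks with a known size bound~\cite{CCC25}, and in Eulerian networks~\cite{FGGN26}. Chalopin et al.~\cite{CCDZ26} achieve constant overhead, after preprocessing, for rounds in which all links are used. For $f=0$ we do not improve on these costs. All these works assume correct nodes and links that preserve every pulse. Relaying along closed trails is used in~\cite{CCDZ26,FGGN26}, and the latter composes algorithms by fixing the number of pulses per link, as we do.

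For messages with content, the connectivity needed against Byzantine faults was found by Dolev~\cite{Dol82} and Pelc~\cite{Pel92}, and for general families of fault sets by Kumar et al.~\cite{KGSR02}. Hitron and Parter~\cite{HP21} study the round complexity of broadcast with Byzantine links. The flooding by which we learn the topology is a form of Dolev's. Our impossibility proof extends the one-link impossibility of~\cite{CCGS23} by a gluing argument in the style of Fischer, Lynch and Merritt~\cite{FLM86}.

\subsection{Organization}
Section~\ref{sec:prelim} gives the model. Section~\ref{sec:emulation} emulates reliable links under a general family of fault sets. Section~\ref{sec:known} gives an efficient coding scheme for a known topology, and Section~\ref{sec:unknown} removes this knowledge. Section~\ref{sec:lower} shows that our conditions are necessary.

\section{Preliminaries}\label{sec:prelim}

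The network is a connected simple graph $G=(V,E)$ with $n\ge2$ nodes. Nodes have distinct identities, and we regard $V$ as a subset of $[N]=\{1,\dots,N\}$. A node knows $N$, its own identity, and the identity at the other end of each of its links.

\paragraph{Communication Model.}
Every node starts at some finite time. It acts when it starts and when it receives a message, and local computation takes no time. Delays are finite but arbitrary. The messages of an input protocol $\pi$ are nonempty bit strings, and $\CC(\pi)<\infty$ is the largest total number of bits sent in a noiseless execution. A protocol is \emph{$T$-bounded} if a node sends at most $T$ bits on each link, whatever it receives.

\paragraph{Adversary.}
The adversary controls the delays and replaces the content of every message, so our algorithms send only pulses. It also chooses a \emph{fault set} $F$ from a family $\FF$ that is known to the nodes. A fault set consists of identities and of unordered pairs of identities. It \emph{keeps} a link $uv$ if it contains none of $u$, $v$ and $uv$. The graph $G-F$ consists of the nodes outside $F$, called \emph{correct}, and the links kept by $F$, called \emph{good}.

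A good link delivers each pulse exactly once and delivers nothing else. On any other link, a correct node receives whatever the adversary chooses, possibly nothing and possibly infinitely many pulses. The case of $f$ Byzantine links is the family $\FF_f$ of all sets of at most $f$ pairs. We always write $F$ for the true fault set.

\paragraph{Protocol Simulation and Overhead.}
When all nodes are correct, $\Pi$ \emph{simulates} $\pi$ if every node halts with a transcript, and these are the transcripts of one complete noiseless execution of $\pi$. The cost of $\Pi$ is the number of pulses sent by correct nodes, on all links. As in~\cite{CGH19}, the \emph{overhead} is the ratio of this cost to $\CC(\pi)$ as $\CC(\pi)\to\infty$.

\paragraph{Counters.}
Our algorithms run in \emph{stages}. In a stage, each link has a finite ordered list of \emph{positions} known to both endpoints. Each endpoint has its own \emph{counter}, which begins at the first position. A \emph{step} moves the counter to the next position and sends one pulse. Incoming pulses are processed one at a time. If a node processes the $r$-th pulse of the stage on a link on which it has made only $r-1$ steps, it immediately makes a \emph{forced} step. All other steps are \emph{free}.

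A node leaves a stage only when all its counters are at their last positions. The number of pulses that it sends on a link in a stage is therefore fixed, and an incoming pulse is assigned to a stage by counting. Pulses of future stages wait, and those of finished stages are discarded.

\begin{lemma}\label{lem:counter}
On a good link, a forced step out of a position is preceded by a free step of the other endpoint out of that position. If both endpoints enter the stage, every position reached by one counter is eventually reached by the other.
\end{lemma}
\begin{proof}
If the $r$-th step of $v$ is forced, then its neighbor $u$ has already made $r$ steps. At that time $v$ had sent fewer than $r$ pulses of the stage, so the $r$-th step of $u$ was free. The second part holds because all pulses are delivered.
\end{proof}

We use the following theorem of Lov\'asz.

\begin{lemma}[{\cite[Problem 6.53]{Lov79}}]\label{lem:split}
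Let $k\ge2$, and let $w$ be a node of even degree in a $k$-edge-connected loopless multigraph with at least three nodes. The edges at $w$ can be partitioned into pairs so that deleting $w$, and replacing each pair $xw,wy$ by an edge $xy$, gives a $k$-edge-connected multigraph.
\end{lemma}

\section{A Content-Oblivious Emulation of Reliable Links}\label{sec:emulation}

In this section we assume that
\begin{equation}\label{eq:cond}
G-F'-F''\text{ has no bridge, for all }F',F''\in\FF.
\end{equation}
Fix a number $S$ of labels. A \emph{signal} is a triple consisting of a sender in $[N]$, a different receiver in $[N]$, and a label in $[S]$. Number the signals $1,\dots,L$, where $L\le N^2S$. Signal $i$ has sender $u_i$ and receiver $v_i$, and we put $e_i=u_iv_i$. If $e_i$ is a link, then $u_i$ may \emph{raise} $i$ at any time, and our algorithm may let $v_i$ \emph{accept} it. Both actions are irrevocable.

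\begin{theorem}\label{thm:signals}
Under~\eqref{eq:cond}, Algorithm~\ref{alg:signals} has the following properties whenever $e_i$ is good: $v_i$ accepts $i$ only after $u_i$ has raised it, and if $u_i$ raises $i$ then $v_i$ eventually accepts it. A correct node sends at most $(4N^2)^{2^\Lambda}$ pulses on each link, where $\Lambda=L(2N|\FF|+1)$.
\end{theorem}

\subsection{The Emulation Algorithm: Description}

\paragraph{Positions.}
The algorithm is a single stage whose positions are vectors of digits, numbered $0,\dots,\Lambda$. Digit $0$ is the \emph{level}. It is followed by the digits of signal $1$, then those of signal $2$, and so on. The digits of signal $i$ come in the following order.
\begin{itemize}
\item For $h=1,\dots,N$ in turn, there are two \emph{report digits} $(i,H,h)$ for each $H\in\FF$. On every link, the first is \emph{owned} by the endpoint with the smaller identity and the second by the other endpoint.
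\item Last comes the \emph{lock digit} of $i$. On $e_i$ it is owned by $v_i$. On all other links it has no owner and is fixed to $0$.
\end{itemize}
Digit $\ell$ takes values in $\{0,\dots,K_\ell-1\}$, where
\[
K_0=N,\qquad P_\ell=K_0K_1\cdots K_\ell,\qquad K_{\ell+1}=NP_\ell+3 .
\]
The positions of a link are the vectors in which all digits after an odd lock digit are $0$, in lexicographic order, followed by one last position $\END=(N,0,\dots,0)$.

A position in which the lock digit of $i$ is odd is a \emph{gate of $i$}. Gates of $i$ exist only on $e_i$, and a position is a gate of at most one signal. At a gate of $i$, the digits after the lock digit of $i$ are \emph{inactive}. In all other cases a digit is \emph{active}.

\paragraph{Objections.}
From its current state, node $a$ computes a bit $\obj_a(i,H,h)$ for every signal $i$, every $H\in\FF$ and $0\le h\le N$. Informally, this bit says that if $H$ is the fault set, then some node within $h$ hops objects to waiting for $i$. We set $\obj_a(i,H,0)=1$ if and only if
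\begin{itemize}
\item[(O1)] $a=u_i$ and $a$ has not raised $i$, or
\item[(O2)] the counter of $a$ on some link kept by $H$ is at $\END$ or at a gate of a signal $j<i$.
\end{itemize}
For $h\ge1$, we set $\obj_a(i,H,h)=1$ if and only if $\obj_a(i,H,0)=1$ or, on some link $ab$ kept by $H$, the report digit $(i,H,h)$ owned by $b$ is odd in the counter of $a$.

\paragraph{Wishes.}
The owner of a digit has a \emph{wish} for its parity. The wish of $a$ for its report digits $(i,H,h)$ is $\obj_a(i,H,h-1)$. The wish of $v_i$ for the lock digit of $i$ is $1$ if and only if $v_i$ has not accepted $i$ and $\obj_{v_i}(i,H,N)=0$ for some $H\in\FF$ that keeps $e_i$.

\paragraph{Requests.}
For use in Section~\ref{sec:unknown}, we let a node \emph{request} a level on each of its links. Requests begin at $0$ and never decrease. They are at most $N-1$ unless the node \emph{quits}, in which case it requests level $N$ on all its links. In Theorem~\ref{thm:signals} all requests stay $0$, but the lemmas below allow arbitrary requests.

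\begin{algorithm}[ht]
\caption{Emulating signals, at node $a$.}\label{alg:signals}
\smallskip
Let the counter of $a$ on a link be at position $c\ne\END$. Node $a$ has a \emph{reason} to step on this link if:
\begin{itemize}
\item[(R1)] it requests a level higher than that of $c$ (a reason \emph{due to} digit $0$);
\item[(R2)] it owns an active digit whose parity differs from its wish (due to that digit); or
\item[(R3)] $c$ is a gate of $i$, $a=u_i$, and $a$ has raised $i$ (due to the lock digit of $i$).
\end{itemize}
It is \emph{blocked} on this link if $c$ is a gate of $i$, $a=u_i$, and $a$ has neither raised $i$ nor quit.
\begin{enumerate}
\item At the start and after every event: while there is a link on which $a$ has a reason and is not blocked, make a free step on it and recompute all wishes. The step is \emph{due to} the earliest digit that gives a reason on this link.
\item If $a=v_i$ makes a forced step out of a gate of $i$, it accepts $i$.
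\end{enumerate}
\end{algorithm}

\subsection{The Emulation Algorithm: Analysis}

\begin{lemma}\label{lem:sound}
As long as no node has quit, a signal on a good link is accepted only after it is raised.
\end{lemma}
\begin{proof}
If $v_i$ accepts $i$, then by Lemma~\ref{lem:counter} node $u_i$ has made a free step out of a gate of $i$. It was not blocked, so it had raised $i$.
\end{proof}

We next show that the adversary cannot make a good link run out of positions.

\begin{claim}\label{clm:wish}
The wish of a correct node for digit $\ell+1$ changes at most $NP_\ell$ times.
\end{claim}
\begin{proof}
Let the digit belong to signal $i$. By the order of the digits, the wish is determined by digits $0,\dots,\ell$ of the node's counters and by one irrevocable flag, namely whether it has raised $i$ or whether it has accepted $i$. On each of its at most $N-1$ links, good or not, these digits take at most $P_\ell+1$ values, in increasing order. So the wish changes at most $(N-1)P_\ell+1$ times.
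\end{proof}

\begin{lemma}\label{lem:overflow}
A counter on a good link reaches level $\lambda\ge1$ only after one of the two endpoints has requested level at least $\lambda$ on that link.
\end{lemma}
\begin{proof}
Fix the link and consider the execution up to an arbitrary moment. An \emph{$\ell$-block} is a maximal set of positions other than $\END$ that agree on digits $0,\dots,\ell$. It is an interval, and we call it \emph{passed} if one of the two counters has moved beyond it. We prove the following by downward induction on $\ell$:
\begin{quote}
from some position of every passed $\ell$-block, an endpoint has made a free step due to one of the digits $0,\dots,\ell$.
\end{quote}
The lemma is the case $\ell=0$, applied to the block of level $\lambda-1$.

Let $B$ be a passed $\ell$-block. If $\ell=\Lambda$, or if the common digits of $B$ include an odd lock digit, then $B$ is a single position with no active digit after digit $\ell$. By Lemma~\ref{lem:counter} it was left by a free step. Free steps are due to active digits, so the statement holds.

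Otherwise, divide $B$ into $(\ell+1)$-blocks $B_0,B_1,\dots$ by the value of digit $\ell+1$. All of them are passed. Suppose that the statement fails for $B$. By induction, a free step due to digit $\ell+1$ was made in every $B_x$. In particular this digit has an owner on the link, and there are $K_{\ell+1}$ blocks $B_x$.

For even $x$ the step was made by (R2), so the owner wished $1$ while its counter was in $B_x$. We claim that for odd $x<K_{\ell+1}-1$ it wished $0$ at some time in $B_x$. For a report digit this is again (R2). For the lock digit of $i$, the block $B_x$ is a gate. The owner $v_i$ stepped out of this gate, since it later wished $1$ in $B_{x+1}$. The step was not forced, for then $v_i$ would have accepted $i$ and never wished $1$ again. So it was free. It was not due to an earlier digit, and later digits are inactive, so it was made by (R2) with wish $0$.

The owner visits $B_0,B_1,\dots$ in order. Its wish therefore changed at least $K_{\ell+1}-2>NP_\ell$ times, contradicting Claim~\ref{clm:wish}.
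\end{proof}

Counters, flags and requests are monotone and bounded. Hence in every execution they eventually stop changing at all correct nodes. We call the result the \emph{final state}. In it, the two counters of a good link are equal, and a correct node has no reason to step on any link on which it is not blocked. The next lemma is the only place where the analysis uses~\eqref{eq:cond}.

\begin{lemma}\label{lem:deadlock}
In the final state no good link is at a gate. Consequently, every good link has reached the levels requested by both of its endpoints.
\end{lemma}
\begin{proof}
Otherwise, let $i$ be the \emph{largest} signal such that $e_i$ is good and is at a gate of $i$. By (R3), $u_i$ has not raised $i$. The receiver $v_i$ is not blocked on $e_i$, so its wish for the lock digit is $1$. Thus some $H\in\FF$ keeps $e_i$ and has $\obj_{v_i}(i,H,N)=0$.

The link $e_i$ belongs to $G-F-H$ and is not a bridge there. So this graph contains a path $v_i=a_0,a_1,\dots,a_d=u_i$ that avoids $e_i$, with $d<N$. Let $q$ be the smallest index such that either $q=d$, or the link $a_qa_{q+1}$ is at a gate or at $\END$. If $q=d$ then (O1) holds at $a_q$. If $q<d$ then (O2) holds at $a_q$, since a gate at which this good link rests belongs to a signal smaller than $i$. In both cases $\obj_{a_q}(i,H,h)=1$ for all $h$.

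For $p<q$, the link $a_pa_{p+1}$ is neither at a gate nor at $\END$. All its digits are active and $a_{p+1}$ is not blocked on it. Hence the report digit $(i,H,h)$ owned by $a_{p+1}$ has parity $\obj_{a_{p+1}}(i,H,h-1)$, in both counters. By downward induction on $p$, we get $\obj_{a_p}(i,H,h)=1$ for all $h\ge q-p$. In particular $\obj_{v_i}(i,H,N)=1$, a contradiction.

So nobody is blocked on a good link, and the second statement follows from (R1).
\end{proof}

\begin{lemma}\label{lem:complete}
If no node ever quits, every signal raised on a good link is eventually accepted.
\end{lemma}
\begin{proof}
Suppose that in the final state $i$ is raised but not accepted, and $e_i$ is good. By Lemmas~\ref{lem:overflow} and~\ref{lem:deadlock}, no good link is at $\END$ or at a gate. So on good links every owned digit has the parity that its owner wishes.

Take $H=F$. The links kept by $F$ are the good ones, so $\obj_a(i,F,0)=0$ at every correct node $a$. By induction on $h$, also $\obj_a(i,F,h)=0$ at every correct node. Hence $v_i$ wishes the lock digit of $i$ to be odd. This puts $e_i$ at a gate, a contradiction.
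\end{proof}

\begin{proof}(\textbf{Theorem~\ref{thm:signals}})
The two properties are Lemmas~\ref{lem:sound} and~\ref{lem:complete}. A counter makes at most $P_\Lambda$ steps. Since $4NP_0=4N^2$ and $4NP_{\ell+1}\le(4NP_\ell)^2$, we have $P_\Lambda\le(4N^2)^{2^\Lambda}$.
\end{proof}

\begin{corollary}\label{cor:bounded}
Under~\eqref{eq:cond}, every $T$-bounded protocol can be executed with pulses so that every good link acts as a reliable channel.
\end{corollary}
\begin{proof}
Use $S=4T$ labels. To send its $r$-th bit on a link, a node raises the signal whose label consists of $r$, the bit, and an indication of whether the bit ends a message. The receiver takes the first label that it accepts for each $r$, and assembles messages in the order of $r$. By Theorem~\ref{thm:signals}, on a good link these are exactly the messages sent. On other links it obtains arbitrary messages, as in the usual Byzantine model.
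\end{proof}

\section{A Coding Scheme for a Known Topology}\label{sec:known}

In this section and the next, $\FF=\FF_f$ and $G$ is $k$-edge-connected, where $k=2f+2$. All nodes are correct, and all but at most $f$ links are good.

\begin{theorem}\label{thm:known}
If the nodes know $G$, then any asynchronous protocol $\pi$ can be simulated with $(\CC(\pi)+1)\cdot O(kn^3\log n)$ pulses.
\end{theorem}

\subsection{Obtaining consistent routes by splitting off}

A \emph{trail} is a walk that repeats no link. It is \emph{good} if all its links are good.

\begin{definition}[Ladder]
A \emph{ladder} consists of an ordering $w_1,\dots,w_n$ of the nodes, a set of disjoint pairs of links at each $w_q$ with $q\ge3$, and $k$ link-disjoint \emph{trails of $w_j$} for each $j\ge2$. Every trail of $w_j$ starts at $w_j$ and ends in $\{w_1,\dots,w_{j-1}\}$. Each of its intermediate visits is to a node $w_q$ with $q>j$, and enters and leaves by the two links of a pair at $w_q$.
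\end{definition}

We call the links of a pair \emph{partners}. The next lemma is a version of Lov\'asz's construction of graphs of even edge connectivity~\cite{Lov79}, in which the first two nodes are prescribed.

\begin{lemma}\label{lem:ladder}
For any two distinct nodes $s,t$ there is a ladder with $w_1=t$ and $w_2=s$.
\end{lemma}
\begin{proof}
We prove this for $k$-edge-connected loopless multigraphs, by induction on $n$. For $n=2$, take $k$ parallel edges. For $n\ge3$, first delete edges for as long as $k$-edge-connectivity is preserved. Let $d(X)$ be the number of edges leaving a node set $X$, and call $X$ \emph{tight} if $d(X)=k$. Now every edge leaves some tight set.

We recall the standard fact that an inclusion-minimal tight set $X$ is a single node. If $|X|\ge2$, then $X$ contains both ends of some edge, since otherwise $d(X)\ge2k$. This edge leaves a tight set $Y$. If $X\cup Y=V$, then $V\setminus Y$ is a tight proper subset of $X$. If not, then $d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y)=2k$ shows that $X\cap Y$ is one. Both contradict minimality.

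We claim that some node $w\notin\{s,t\}$ has even degree. Suppose not. Since $k$ is even, the only possible minimal tight sets are $\{s\}$ and $\{t\}$. The complement of a tight set is tight, so every tight set separates $s$ from $t$. Take $k$ edge-disjoint paths from $s$ to $t$. They use all edges leaving each tight set, and hence all edges. Then every node other than $s$ and $t$ has even degree, a contradiction.

Apply Lemma~\ref{lem:split} to $w$, discard loops, and take a ladder of the smaller multigraph. Append $w_n=w$, with the pairs given by the lemma. Replace each new edge by the two edges through $w$ from which it came. In a pair at an earlier node, use the one of these two that meets that node. This gives the required trails for all $j<n$. For the trails of $w_n$, take any $k$ of its edges.
\end{proof}

\subsection{A ladder-based synchronizer}

A \emph{wave} on a ladder lets $w_1$ announce an event to all nodes. Suppose that each counter has a nondecreasing \emph{level}, which starts at $0$ and whose top value is at least $n$. A node that has not yet joined the wave requests level $0$ on all its links. After joining, it follows these rules.
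\begin{itemize}
\item Node $w_1$ \emph{fires} at a time of its choice. For $j\ge2$, node $w_j$ fires when its counters on the first links of $f+1$ of its trails have level at least $j$.
\item A node that has fired requests the top level on all its links.
\item Before firing, $w_q$ requests level $\min\{q-1,\lambda\}$ on each paired link, where $\lambda$ is the level of its counter on the partner link. On unpaired links it requests $0$.
\end{itemize}
We shall use two ways of serving the requests. Both satisfy the following conditions.
\begin{itemize}
\item[(W1)] A counter on a good link reaches level $\lambda\ge1$ only after an endpoint has requested at least $\lambda$ on that link.
\item[(W2)] A level requested on a good link is eventually reached by both of its counters.
\end{itemize}

\begin{lemma}\label{lem:wave}
Under (W1), no node fires before $w_1$. Under (W2), if all nodes join and $w_1$ fires, then all nodes fire.
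\end{lemma}
\begin{proof}
Suppose that the first node to fire is $w_j$ with $j\ge2$. Its trails are link-disjoint, so one of the $f+1$ trails that made it fire is good. Consider the first counter on this trail to reach level $j$, say on link $e$. By (W1), an endpoint $w_q$ had earlier requested at least $j$ on $e$. It had not fired, so $q>j$ and its counter on the partner of $e$ already had level at least $j$. Since $q>j$, the node $w_q$ is intermediate on the trail. So the partner also lies on the trail, contradicting the choice of $e$.

For the second part, suppose that $w_1,\dots,w_{j-1}$ fire, and take a good trail of $w_j$. Its last node requests the top level. Each intermediate node $w_q$ either has fired or passes on levels up to $q-1\ge j$. By (W2), level $j$ travels back along the trail to $w_j$. At least $k-f\ge f+1$ trails of $w_j$ are good, so $w_j$ fires.
\end{proof}

\subsection{Transferring one bit}

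Algorithm~\ref{alg:bit} is a stage in which a node $s$ sends a bit $\beta$ to a node $t$. It uses a ladder with $w_1=t$ and $w_2=s$, so the $k$ trails of $s$ all end at $t$. We call them \emph{routes}. Position $x<k$ on a route stands for the question whether $\beta\equiv x \pmod 2$.

\begin{algorithm}[ht]
\caption{Transferring a bit $\beta$ from $s=w_2$ to $t=w_1$.}\label{alg:bit}
\smallskip
Every link has positions $0,\dots,k+n$, and position $x$ has level $\max\{0,x-k\}$. A node joins the wave when it enters the stage. When it fires, it steps to position $k+n$ on all its links and leaves the stage. Until then it acts as follows.
\begin{enumerate}
\item Node $w_q$, for $q\ge3$, steps on a paired link whenever its counter there is smaller than both $k+q-1$ and its counter on the partner link.
\item Node $s$ steps on a route whenever its counter there is at a position $x<k$ with $x\equiv\beta\pmod2$.
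\item Node $t$ declares all routes \emph{open}. Before processing any pulse, it steps once on $f+1$ of them. When it makes a forced step out of position $x$ on an open route, it closes this route and records a \emph{vote} for $b=x\bmod2$. Then:
\begin{enumerate}
\item if $b$ has $f+1$ votes, $t$ outputs $b$ and fires;
\item otherwise, $t$ steps once on one open route on which its counter has parity $1-b$.
\end{enumerate}
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:bit}
Suppose that all nodes eventually enter the stage and that $s$ holds $\beta$ when it enters. Then $t$ outputs $\beta$ and all nodes leave the stage.
\end{lemma}
\begin{proof}
Let $m_b$ be the number of votes for $b$. Until $t$ fires, it maintains the following invariant for $b=0,1$:
\begin{equation}\label{eq:inv}
\text{the counter of $t$ has parity $b$ on exactly $f+1-m_{1-b}$ open routes.}
\end{equation}
This holds after the initial steps. A vote for $b$ closes a route of parity $b$. By~\eqref{eq:inv} there is an open route of parity $1-b$, and stepping on it restores the invariant. Rule 3(b) is applied at most $2f$ times, so on an open route the counter of $t$ is at most $2f+1<k$.

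Thus, before firing, neither $s$ nor $t$ makes a free step to a positive level. All other free steps to positive levels are those requested by the wave, and they are made as soon as they are requested. Lemma~\ref{lem:counter} now gives (W1) and (W2). By Lemma~\ref{lem:wave}, no node fires before $t$.

Suppose that a good route votes, as the counter of $t$ moves from $x$ to $x+1$. Consider the first counter on this route to reach $x+1$. It did so by a free step, so it is not the counter of $t$. It does not belong to an intermediate node, since such a node only catches up with another counter on the same route. So it belongs to $s$, and $x\equiv\beta\pmod 2$. Hence good routes vote only for $\beta$, and $t$ cannot output $1-\beta$.

Suppose that $t$ never fires. Then no node fires, and all counters eventually stop. The $m_{1-\beta}$ routes that voted for $1-\beta$ are not good, so at most $f-m_{1-\beta}$ open routes are not good. By~\eqref{eq:inv}, on some good open route the counter of $t$ is at a position $x<k$ with $x\equiv\beta\pmod2$. By Lemma~\ref{lem:counter} and Rule~1, all counters along this route have stopped at $x$. But then $s$ steps, a contradiction.

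So $t$ outputs $\beta$ and fires. By Lemma~\ref{lem:wave}, all nodes fire.
\end{proof}

\subsection{The Coding Scheme}

\begin{proof}(\textbf{Theorem~\ref{thm:known}})
All nodes compute the same $k$-edge-connected spanning subgraph with at most $k(n-1)$ links, which exists by~\cite{NI92}, and use only its links. They also compute the same ladder in it for every ordered pair of nodes. Since $G$ is simple we have $k<n$, so one stage of Algorithm~\ref{alg:bit} costs at most $2k(n-1)(k+n)=O(kn^2)$ pulses.

Rename the nodes $1,\dots,n$ in the order of their identities. Each node starts $\pi$ and keeps a queue of \emph{packets}, one for every bit that $\pi$ tells it to send. A packet holds the source, the destination, the bit, and an indication of whether the bit ends a message. Packets have a fixed length of $O(\log n)$ bits, with one value reserved for an empty packet. A packet is passed between two nodes by one stage per bit.

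The simulation runs in rounds of two laps. In the first lap, an initially empty packet is passed along $1,2,\dots,n,1$. The first node that has a nonempty queue at its turn replaces the empty packet by the head of its queue. In the second lap, the packet that returned to node $1$ is passed unchanged along $1,2,\dots,n$. In this lap the destination records the bit. If the bit ends a message, the destination gives the message to $\pi$ and queues the response. If the packet is empty, every node halts after the last stage of the round.

The sender and receiver of each stage are fixed in advance, and the sender knows its bit once it has finished the earlier stages. By Lemma~\ref{lem:bit} and induction, all nodes finish each stage and all bits arrive correctly. The deliveries therefore form a noiseless execution of $\pi$. Each node handles the delivery of one round before its turn in the next. So an empty packet means that all queues are empty and that this execution is complete. Every other round carries one bit of $\pi$. Hence there are at most $\CC(\pi)+1$ rounds, each of $O(n\log n)$ stages.
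\end{proof}

\section{A Fully Distributed Coding Scheme}\label{sec:unknown}

We now precede the scheme of Section~\ref{sec:known} by a stage in which the nodes learn $G$.

\begin{theorem}\label{thm:setup}
There is a stage that every node eventually leaves, knowing $G$, and that costs at most $2^{2^{N^{O(f+1)}}}$ pulses.
\end{theorem}

Since $G$ is $(2f+2)$-edge-connected, condition~\eqref{eq:cond} holds for $\FF_f$, and we can flood the topology by Algorithm~\ref{alg:signals}. The difficulty is to stop. A node that leaves the stage passes all its gates and no longer carries objections, so the remaining nodes cannot rely on signals to learn that they may leave too. We therefore announce the end by a wave on the level digit, whose guarantees survive when nodes quit.

A \emph{statement} of a node $a$ has one of the forms ``$b$ is a neighbor of $a$'', ``$b$ is not a neighbor of $a$'' and ``$a$ is ready'', where $b\in[N]$. The labels of our signals are the pairs $(z,H)$ of a statement $z$ and a set $H\in\FF_f$.

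\begin{algorithm}[ht]
\caption{Learning the topology, at node $a$, on top of Algorithm~\ref{alg:signals}.}\label{alg:setup}
\begin{enumerate}
\item For every $b\in[N]$, \emph{assert} the true one of the two statements on whether $b$ is a neighbor of $a$.
\item Node $a$ \emph{holds} $(z,H)$ once it asserts $z$, or accepts a signal labeled $(z,H)$ on a link kept by $H$. It then raises this label on all its links. It \emph{believes} $z$ once it holds $(z,H)$ for every $H\in\FF_f$.
\item Wait until there is a set $U\ni a$ such that $a$ believes, for each member of $U$, a statement about every $b\in[N]$, and all the resulting neighbor lists are contained in $U$. Record this graph permanently and assert ``$a$ is ready''. Compute a ladder of the graph by a fixed rule, and join the wave on it.
\item Pass the requests of the wave to Algorithm~\ref{alg:signals}, with top level $N$. Node $w_1$ fires when it believes that all nodes are ready. A node that fires quits, which brings its counters to $\END$, and leaves the stage.
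\end{enumerate}
\end{algorithm}

\begin{proof}(\textbf{Theorem~\ref{thm:setup}})
Consider the execution of Algorithm~\ref{alg:setup} up to the first firing. A node that believes $z$ holds $(z,F)$. This label is taken only from good links, so by Lemma~\ref{lem:sound} and induction on time, $z$ was really asserted. Since $G$ is connected, every node that has recorded a graph has recorded $G$. All nodes that have joined the wave thus use the same ladder, and their requests are at most $n-1\le N-1$.

Suppose that no node ever fires. For every $H\in\FF_f$ the graph $G-F-H$ is connected. By Lemma~\ref{lem:complete}, if $z$ is asserted then $(z,H)$ spreads through this graph to all nodes. So every asserted statement is eventually believed everywhere. All nodes then record $G$ and become ready, and $w_1$ fires, a contradiction.

Hence some node fires. Condition (W1) is Lemma~\ref{lem:overflow}, so by Lemma~\ref{lem:wave} the first to fire is $w_1$. At that moment all nodes have recorded $G$ and joined the wave. Signals accepted later may be false, but they change neither the recorded graphs nor the rules of the wave. Lemma~\ref{lem:deadlock}, which allows nodes to quit and to raise arbitrary signals, gives (W2). By Lemma~\ref{lem:wave}, all nodes fire and leave the stage.

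Finally, $|\FF_f|\le N^{2f}$ and $S\le3N^2|\FF_f|$, so $\Lambda=N^{O(f+1)}$. There are at most $N^2$ counters, and each makes at most $P_\Lambda\le(4N^2)^{2^\Lambda}$ steps.
\end{proof}

A node that leaves this stage enters the first stage of Section~\ref{sec:known}. Theorems~\ref{thm:setup} and~\ref{thm:known} together give the coding scheme of Theorem~\ref{thm:main}.

\section{A Matching Impossibility Result}\label{sec:lower}

In this section we show that~\eqref{eq:cond} is necessary, even if the nodes know $G$ and are not required to halt.

\begin{theorem}\label{thm:lower}
Let $F_0,F_1\in\FF$, and let $e=uv$ be a bridge of $G-F_0-F_1$. There is no deterministic algorithm in which $v$ irrevocably outputs the input bit of $u$ in every execution with fault set $F_0$ or $F_1$.
\end{theorem}
\begin{proof}
Suppose there is one. The adversary gives all messages the same content, so they are pulses. Let $B$ be the component of $v$ in $G-F_0-F_1-e$. It does not contain $u$.

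For $b=0,1$, let $G_b$ be a copy of $G-F_b$ in which the copy $u^b$ of $u$ has input $b$. Glue $G_0$ to $G_1$ by identifying the two copies of every node and every link of $B$. A link at a node of $B$ that occurs in both copies is kept by $F_0$ and by $F_1$, so it lies in $B$ or is $e$. Hence every port of every node is attached to at most one link, except for the port of $e$ at $v$.

Run the algorithm on the glued system. An unattached port receives nothing and discards what is sent on it. A pulse sent by $v$ on $e$ goes to both $u^0$ and $u^1$. The $r$-th pulse towards $v$ on $e$ is put in transit once both $u^0$ and $u^1$ have sent $r$ pulses on $e$. Choose any schedule that eventually delivers every pulse in transit.

Restricted to $G_b$, this run is an execution in $G$ with input $b$ and fault set $F_b$. Indeed, a link outside $G_b$ is not good in that execution and may deliver anything. The only possible violation of the model is that some pulses from $u$ to $v$ are delayed forever.

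Let $r_b\in\{0,1,\dots,\infty\}$ be the number of pulses that $u^b$ sends on $e$, and choose $b$ with $r_b\le r_{1-b}$. All pulses of $u^b$ are delivered, so the restriction to $G_b$ is a legal execution. Thus $v$ outputs $b$ at some finite time. The restriction to $G_{1-b}$ up to that time is a prefix of a legal execution with input $1-b$, and in that execution the output is wrong.
\end{proof}

Sending one bit is a $1$-bounded protocol, so Theorem~\ref{thm:lower} and Corollary~\ref{cor:bounded} prove Theorem~\ref{thm:general}. If $G$ has a cut of at most $2f+1$ links, let $e$ be one of them and divide the others into two sets $F_0,F_1$ of size at most $f$. Then $e$ is a bridge of $G-F_0-F_1$, which completes the proof of Theorem~\ref{thm:main}.

We end with the application to Byzantine nodes. In \emph{reliable broadcast}, a designated node holds a bit. If it is correct, all correct nodes must output this bit. In any case, if one correct node gives an output, then all correct nodes must give the same output.

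\begin{corollary}\label{cor:broadcast}
In a complete network of $n\ge2$ nodes, of which up to $f$ are Byzantine, reliable broadcast can be solved deterministically with pulses if and only if $n\ge\max\{3f+1,\,2f+3\}$.
\end{corollary}
\begin{proof}
If $n\ge2f+3$, deleting at most $2f$ nodes leaves a complete graph on at least three nodes, so~\eqref{eq:cond} holds. For $n\ge3f+1$, Bracha's protocol~\cite{Bra87} solves the problem over reliable channels and is $O(1)$-bounded. We apply Corollary~\ref{cor:bounded} to it.

Conversely, $n\ge3f+1$ is necessary even over reliable channels~\cite{BT85}. If $n\le2f+2$, let $u$ be the designated node and $v$ any other node. Divide the remaining nodes into two sets of size at most $f$, and apply Theorem~\ref{thm:lower}.
\end{proof}

\begin{thebibliography}{BGMO17}
\small

\bibitem[BGMO17]{BGMO17}
M.~Braverman, R.~Gelles, J.~Mao, and R.~Ostrovsky.
Coding for interactive communication correcting insertions and deletions.
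\emph{IEEE Transactions on Information Theory}, 63, 2017.

\bibitem[Bra87]{Bra87}
G.~Bracha.
Asynchronous Byzantine agreement protocols.
\emph{Information and Computation}, 75, 1987.

\bibitem[BT85]{BT85}
G.~Bracha and S.~Toueg.
Asynchronous consensus and broadcast protocols.
\emph{Journal of the ACM}, 32, 1985.

\bibitem[CCC$^+$25]{CCC25}
J.~Chalopin, Y.-J.~Chang, L.~Chen, G.~A.~Di~Luna, and H.~Zhou.
Content-oblivious leader election in 2-edge-connected networks.
arXiv:2507.08348, 2025.

\bibitem[CCDZ26]{CCDZ26}
J.~Chalopin, Y.-J.~Chang, G.~A.~Di~Luna, and H.~Zhou.
Efficient counting and simulation in content-oblivious rings.
arXiv:2603.28260, 2026.

\bibitem[CCGS23]{CCGS23}
K.~Censor-Hillel, S.~Cohen, R.~Gelles, and G.~Sela.
Distributed computations in fully-defective networks.
\emph{Distributed Computing}, 36:501--528, 2023.

\bibitem[CGH19]{CGH19}
K.~Censor-Hillel, R.~Gelles, and B.~Haeupler.
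Making asynchronous distributed computations robust to noise.
\emph{Distributed Computing}, 32, 2019.

\bibitem[Dol82]{Dol82}
D.~Dolev.
The Byzantine generals strike again.
\emph{Journal of Algorithms}, 3, 1982.

\bibitem[FGGN24]{FGGN24}
F.~Frei, R.~Gelles, A.~Ghazy, and A.~Nolin.
Content-oblivious leader election on rings.
In \emph{DISC}, 2024.

\bibitem[FGGN26]{FGGN26}
F.~Frei, R.~Gelles, A.~Ghazy, and A.~Nolin.
Composable content-oblivious leader election on Eulerian graphs.
arXiv:2612.04090, 2026.

\bibitem[FLM86]{FLM86}
M.~J.~Fischer, N.~A.~Lynch, and M.~Merritt.
Easy impossibility proofs for distributed consensus problems.
\emph{Distributed Computing}, 1, 1986.

\bibitem[GKR19]{GKR19}
R.~Gelles, Y.~T.~Kalai, and G.~Ramnarayan.
Efficient multiparty interactive coding for insertions, deletions and substitutions.
In \emph{PODC}, 2019.

\bibitem[HP21]{HP21}
Y.~Hitron and M.~Parter.
Broadcast CONGEST algorithms against adversarial edges.
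In \emph{DISC}, 2021.

\bibitem[HS16]{HS16}
W.~M.~Hoza and L.~J.~Schulman.
The adversarial noise threshold for distributed protocols.
In \emph{SODA}, 2016.

\bibitem[JKL15]{JKL15}
A.~Jain, Y.~T.~Kalai, and A.~Lewko.
Interactive coding for multiparty protocols.
In \emph{ITCS}, 2015.

\bibitem[KGSR02]{KGSR02}
M.~V.~N.~A.~Kumar, P.~R.~Goundan, K.~Srinathan, and C.~Pandu~Rangan.
On perfectly secure communication over arbitrary networks.
In \emph{PODC}, 2002.

\bibitem[Lov79]{Lov79}
L.~Lov\'asz.
\emph{Combinatorial Problems and Exercises}.
North-Holland, 1979.

\bibitem[NI92]{NI92}
H.~Nagamochi and T.~Ibaraki.
A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph.
\emph{Algorithmica}, 7, 1992.

\bibitem[Pel92]{Pel92}
A.~Pelc.
Reliable communication in networks with Byzantine link failures.
\emph{Networks}, 22, 1992.

\bibitem[RS94]{RS94}
S.~Rajagopalan and L.~J.~Schulman.
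A coding theorem for distributed computation.
In \emph{STOC}, 1994.

\bibitem[Sch96]{Sch96}
L.~J.~Schulman.
Coding for interactive communication.
\emph{IEEE Transactions on Information Theory}, 42, 1996.

\end{thebibliography}

\end{document}
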